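\documentclass{amsart}

\usepackage{times,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{conventions*}{Conventions}

\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Crystalline cohomology and square-zero thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}


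\begin{abstract}
We give a short proof of the theorem of Bhatt and de Jong that differential
forms of positive degree on the crystalline site have no cohomology. It uses
only the square-zero thickening $\cO \oplus \Omega^1$ and allows arbitrary
coefficients. Berthelot's comparison with de Rham cohomology follows, with no
\v{C}ech--Alexander complexes and no linearised differential operators.
\end{abstract}

\maketitle

\noindent
Berthelot's comparison theorem \cite[Theorem V.2.3.2]{Ber} is the basic tool
for computing crystalline cohomology: if $S$ is embedded in a smooth scheme,
then the cohomology of a crystal on $S$ is its de Rham cohomology on the
divided power envelope. The original proof (see also \cite[\S\S6--7]{BO})
follows Grothendieck \cite{Gro} in resolving the crystal by a linearised
de Rham complex. Bhatt and de Jong found a second proof, whose main result
\cite[Theorem 3.2]{BdJ} is a vanishing theorem: the crystalline site has a
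de Rham complex of its own, and the terms of positive degree have no
cohomology. To prove this, they choose a polynomial presentation, show that the
completed \v{C}ech--Alexander complex computes cohomology, and contract that
complex by an explicit cosimplicial homotopy. The comparison then comes from
the two spectral sequences of a double complex, followed by gluing. Variants
of this cosimplicial method are used in \cite{Stacks,Bei,Mas,DA}. The
construction of crystalline cohomology by Kerz and Tamme \cite{KT} is
different, but relies on the comparison theorem to recover Berthelot's theory.

\medskip\noindent
In this note we prove both theorems without the cosimplicial apparatus. Every
object $T$ of the crystalline site has a thickening $T'$ with structure sheaf
$\cO_T \oplus \Omega^1_T$, and two retractions $T' \to T$. For formal reasons,
the two pullbacks agree on cohomology. On forms of positive degree, however,
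there is an operator that is left inverse to one pullback and kills the other.
This proves the vanishing (Theorem \ref{theorem-vanishing}). The argument needs
no embedding, envelope, coordinates or completion, and no hypothesis on the
coefficient module. The Poincar\'e lemma for a divided power polynomial algebra
then gives the affine and global comparison theorems together
(Theorem \ref{theorem-comparison}), with no spectral sequence and without the
equivalence between crystals and connections.

\medskip\noindent
The closest precedent we know for the vanishing argument is due to Ivanov and
Mikhailov \cite[\S3]{IM}. They prove the vanishing of certain higher limits
over a category with coproducts by comparing the two maps
$c \to c \sqcup c$. We borrow this idea, with $T'$ in place of the coproduct;
$T'$ itself is the thickening traditionally used to attach a connection to a
crystal. The plan of passing through the de Rham complex of the site is that
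of \cite{BdJ}. The three lemmas of \S\ref{section-comparison} are classical in
substance: the functor studied there underlies linearisation
\cite[\S\S5--6]{BO}, and also occurs in \cite[\S1.6]{Bei}. We apply it to a
complex that already lives on the site, so that no differential operator has
to be linearised.

\begin{conventions*}
We fix a prime $p$, put $\Sigma = \Spec(\Z_p)$, and abbreviate ``divided
power'' to ``pd''. A pd-structure $\delta$ on an ideal $J$ of a $\Z_p$-algebra
$B$ is always required to extend to $J + pB$ with $\delta_n(p) = p^n/n!$.
Sheaves are sheaves of $\Z_p$-modules unless we say otherwise, and complexes
are bounded below.
\end{conventions*}

\section{Review of thickenings and differential forms}
\label{section-review}

\noindent
Throughout, $S$ is a $\Sigma$-scheme on which $p$ is locally nilpotent. An
object of $(S/\Sigma)_{cris}$ consists of an open $U \subset S$, a closed
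immersion $U \to T$ of $\Sigma$-schemes with $p$ locally nilpotent on $T$, and
a pd-structure on the ideal $\cJ_T$ of $U$. We denote it by $T$ and say that it
{\em thickens} $U$. Sections of $\cJ_T$ are locally nilpotent, so $T$ and $U$
have the same underlying space. We write $T|_V$ for the part of $T$ over an
open $V \subset U$. Coverings are Zariski coverings.

\medskip\noindent
A sheaf $\cG$ on the site restricts to a Zariski sheaf $\cG_T$ on each object.
Exactness can be tested, and tensor products computed, on these restrictions.
The projection $u = u_{S/\Sigma}$ to the Zariski topos of $S$ is described as
follows: a section of $u_*\cG$ over $V$ is a family of elements
$g_T \in \cG(T)$, indexed by the objects thickening an open subset of $V$, and
compatible with all pullbacks. One has
$R\Gamma(S/\Sigma,-) = R\Gamma(S,Ru_*(-))$.

\medskip\noindent
Let $(B,J,\delta)$ be a pd-ring over $\Z_p$. We need two standard ways of
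enlarging it.
\begin{enumerate}
\item[(a)] For a $B$-module $L$, let $B \oplus L$ be the algebra in which $L$
is an ideal of square zero. The formula
$\delta_n(x,z) = (\delta_n(x),\delta_{n-1}(x)z)$ defines a pd-structure on
$J \oplus L$ \cite[Tag 07HH]{Stacks}.
\item[(b)] For a set $A$, the pd-polynomial algebra
$C = B\langle \xi_a : a \in A\rangle$ is free over $B$ on the monomials
$\prod \xi_a^{[n_a]}$. Its pd-ideal is generated by $J$ and the nonconstant
monomials. A pd-map out of $C$ is the same as a pd-map out of $B$ together with
arbitrary images for the $\xi_a$ in the pd-ideal of the target
\cite[Tags 07H5, 07H6]{Stacks}.
\end{enumerate}
Both constructions respect our convention on $p$, as one sees by applying them
to $(B,J+pB)$.

\medskip\noindent
A {\em pd-derivation} $\theta : B \to L$ is a $\Z_p$-linear derivation with
$\theta(\delta_n(x)) = \delta_{n-1}(x)\theta(x)$ for $x \in J$ and $n \geq 1$.
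Equivalently, $(\id,\theta) : B \to B \oplus L$ is a pd-map of $\Z_p$-algebras.
The universal one is written $\dd : B \to \Omega^1_B$. By (b), a pd-derivation
of $C$ amounts to one of $B$ together with arbitrary values on the $\xi_a$.
Hence
\begin{equation}
\label{equation-differentials}
\Omega^1_C = (\Omega^1_B \otimes_B C) \oplus
\bigoplus\nolimits_{a \in A} C\,\dd\xi_a .
\end{equation}
The exterior powers of the modules $\Omega^1_B$ give quasi-coherent sheaves
$\Omega^i_T$ on each object. These form a sheaf $\Omega^i$ on the site, with
$\Omega^0 = \cO$ the structure sheaf. Unadorned tensor products are over
$\cO$.

\begin{construction}
\label{construction-thickening}
Let $T$ be an object thickening $U$. By (a), there is another object $T'$
thickening $U$ with
$$
\cO_{T'} = \cO_T \oplus \Omega^1_T, \qquad \cJ_{T'} = \cJ_T \oplus \Omega^1_T.
$$
Define morphisms $s : T \to T'$ and $q_0,q_1 : T' \to T$ by
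$$
s^*(b,\omega) = b, \qquad q_0^*(b) = (b,0), \qquad q_1^*(b) = (b,\dd b).
$$
These are pd-morphisms, since $0$ and $\dd$ are pd-derivations, and
$q_0 s = q_1 s = \id_T$. The construction is functorial in $T$ and commutes
with passage to open subsets.
\end{construction}

\noindent
By a {\em crystal} we mean an $\cO$-module $\cF$ such that each $\cF_T$ is
quasi-coherent and $f^*\cF_{T} \to \cF_{W}$ is an isomorphism for each morphism
$f : W \to T$. In this case $q_0$ identifies $\cF_{T'}$ with
$\cF_T \oplus (\cF \otimes \Omega^1)_T$, and $\nabla = q_1^* - q_0^*$ is an
integrable connection $\cF \to \cF \otimes \Omega^1$ \cite[Tag 07J6]{Stacks}.
Its de Rham complex $\cF \otimes \Omega^\bullet$ is the complex of sheaves on
$(S/\Sigma)_{cris}$ considered in \cite{BdJ}.

\section{The vanishing theorem}
\label{section-vanishing}

\noindent
This section proves \cite[Theorem 3.2]{BdJ} in the following form.

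\begin{theorem}
\label{theorem-vanishing}
For every $\cO$-module $\cF$ on $(S/\Sigma)_{cris}$ and every $i > 0$,
$$
Ru_*(\cF \otimes \Omega^i) = 0.
$$
If $\cF$ is a crystal, then the projection
$\cF \otimes \Omega^\bullet \to \cF[0]$ induces an isomorphism
$Ru_*(\cF \otimes \Omega^\bullet) \simeq Ru_*\cF$.
\end{theorem}

\noindent
For a sheaf $\cG$, put $\cG'(T) = \cG(T')$. Since $T'$ has the same underlying
space as $T$ and $(\cG')_T = \cG_{T'}$, this is again a sheaf, and the functor
$\cG \mapsto \cG'$ is exact. The two retractions give natural maps
$q_0^*,q_1^* : \cG \to \cG'$. We first check that cohomology does not
distinguish them.

\begin{lemma}
\label{lemma-two-maps}
For every sheaf $\cG$ and every $n \geq 0$, the maps
$R^nu_*(\cG) \to R^nu_*(\cG')$ induced by $q_0^*$ and $q_1^*$ are equal.
\end{lemma}

\begin{proof}
For $n = 0$, a compatible family $(g_T)$ satisfies
$q_0^*g_T = g_{T'} = q_1^*g_T$. As $\cG \mapsto \cG'$ is exact, the functors
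$\cG \mapsto R^nu_*(\cG')$ form a $\delta$-functor. Thus $q_0^*$ and $q_1^*$
induce two morphisms from the universal $\delta$-functor $(R^nu_*)_n$ to this
one. They agree in degree $0$, hence in all degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-vanishing}]
View $\Omega^1_T$ as an $\cO_{T'}$-module through $s^*$. The formulas
$$
(b,\omega)(c,\eta) = (bc,\ b\eta + c\omega), \qquad
\delta_n(x,\omega) = (\delta_n(x),\ \delta_{n-1}(x)\omega)
$$
say that the second projection $\cO_{T'} \to \Omega^1_T$ is a pd-derivation.
It therefore induces an $\cO_{T'}$-linear map
$$
\rho : \Omega^1_{T'} \to \Omega^1_T, \qquad \rho(\dd(b,\omega)) = \omega,
$$
natural in $T$. For $t \in \{0,1\}$, the map $\rho \circ q_t^*$ is
$\cO_T$-linear and sends $\dd b$ to $\rho(\dd(b,t\,\dd b)) = t\,\dd b$, so it
is multiplication by $t$.

Now let $\cG = \cF \otimes \Omega^i$ with $i > 0$. The maps
$$
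s^* \otimes \wedge^i\rho :
\cF_{T'} \otimes_{\cO_{T'}} \Omega^i_{T'} \longrightarrow
\cF_T \otimes_{\cO_T} \Omega^i_T
$$
define a map of sheaves $r : \cG' \to \cG$. Since $s^*q_t^* = \id$ on $\cF_T$,
the composite $r \circ q_t^*$ is multiplication by $t^i$. That is,
$$
r \circ q_1^* = \id, \qquad r \circ q_0^* = 0.
$$
By Lemma \ref{lemma-two-maps}, these two maps induce the same endomorphism of
$R^nu_*\cG$. Hence $R^nu_*\cG = 0$ for all $n \geq 0$.

For a crystal $\cF$, the kernel of $\cF \otimes \Omega^\bullet \to \cF[0]$ is
thus a bounded below complex of $u_*$-acyclic sheaves, each killed by $u_*$.
So it is killed by $Ru_*$, which is the second assertion.
\end{proof}

\begin{remark}
The projection itself is a quasi-isomorphism only for the zero crystal. Indeed,
let $m$ be a nonzero section of $\cF$ over an affine object $\Spec(B)$. Over
$B\langle\xi\rangle$ we have
$\nabla(\xi m) - \xi\nabla(m) = m \otimes \dd\xi$, which is nonzero by
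\eqref{equation-differentials}. Hence $\ker(\nabla) \neq \cF$.
\end{remark}

\section{The comparison with de Rham cohomology}
\label{section-comparison}

\noindent
We now deduce Berthelot's theorem. The following setting contains both the
affine and the global situation of \cite{BdJ}.

\begin{notation}
\label{notation-embedding}
Suppose that $p^N = 0$ on $S$, and let $S \to X$ be a closed immersion of
$\Sigma$-schemes. We assume that $X$ is covered by {\em charts}, that is, by
open subschemes equipped with an \'etale map to $\Spec(\Z_p[x_a : a \in A])$
for some set $A$. Thus $X$ may be any smooth $\Sigma$-scheme, or the spectrum
of a polynomial algebra on any set of variables. Let $h$ be the sheaf of sets
on $(S/\Sigma)_{cris}$ whose value on an object $T$ thickening $U$ is
$$
h(T) = \{\Sigma\text{-morphisms } T \to X \text{ extending } U \to X\}.
$$
For $e \geq N$, let $D_e$ be the pd-envelope of $S$ in
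$X \times_\Sigma \Spec(\Z/p^e)$. We use the following properties of its
construction \cite[3.19, 3.20]{BO}: it is an object thickening $S$; it is
affine over $X$; it is the reduction of $D_{e+1}$ modulo $p^e$; and
$\Hom(T,D_e)$ is $h(T)$ if $p^e\cO_T = 0$ and is empty otherwise. Identify
objects with the sheaves of sets they represent. As $p$ is locally nilpotent on
every object, the last property shows that $h$ is the increasing union of its
subsheaves $D_e$.
\end{notation}

\subsection{Products with the envelope}

Although $h$ need not be representable, its product with any object is.

\begin{lemma}
\label{lemma-product}
Let $T$ be an object thickening $U$. Then $T \times h$ is represented by an
object $T^X$ thickening $U$. If $T = \Spec(B)$ and $U$ lies in a chart with
coordinates $(x_a)_{a \in A}$, then
$T^X \simeq \Spec(B\langle \xi_a : a \in A\rangle)$ over $T$.
\end{lemma}

\begin{proof}
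We start with the second assertion. Choose $b_a \in B$ lifting $x_a|_U$. Let
$f : W \to T$ be a morphism of the site, with $W$ thickening $V$. \'Etale maps
have the unique lifting property along closed immersions that are
homeomorphisms \cite[18.1.2]{EGA}. So an element $g \in h(W)$ is the same as a
family of lifts $g^*x_a \in \Gamma(W,\cO_W)$ of the functions $x_a|_V$, or
equivalently an arbitrary family of elements
$g^*x_a - f^*b_a \in \Gamma(W,\cJ_W)$. By \S\ref{section-review}(b), such a
family is the same as a morphism $W \to \Spec(B\langle \xi_a \rangle)$ over
$T$, as required.

Whenever $T^X$ exists, $T^X|_V$ represents $T|_V \times h$ for each open
$V \subset U$. The objects just constructed are therefore canonically
isomorphic on overlaps, and glue to give $T^X$ in general.
\end{proof}

\noindent
For a sheaf $\cG$, define a sheaf $\cG^X$ by $\cG^X(T) = \cG(T^X)$. The
projections $T^X \to T$ give a natural map $\cG \to \cG^X$.

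\begin{lemma}
\label{lemma-formal}
The functor $\cG \mapsto \cG^X$ is exact and preserves injectives. Moreover,
$u_*(\cG^X) = \lim_e \cG_{D_e}$.
\end{lemma}

\begin{proof}
Exactness holds because $(\cG^X)_T = \cG_{T^X}$ on the common underlying space
of $T$ and $T^X$. Next, $\cG^X$ is the sheaf of maps from $h$ to $\cG$. Hence
our functor is right adjoint to $- \otimes_{\Z_p} \Z_p[h]$, where $\Z_p[h]$ is
the free sheaf of $\Z_p$-modules on $h$. This sheaf is flat, so the left
adjoint is exact and injectives are preserved. Finally, a section of
$u_*(\cG^X)$ over $V$ is a map $h \to \cG$ on $(V/\Sigma)_{cris}$. As $h$ is
the increasing union of the $D_e$, this is an element of
$\lim_e \cG(D_e|_V)$.
\end{proof}

\subsection{The comparison theorem}

Fix a crystal $\cF$ and write $\cK = \cF \otimes \Omega^\bullet$. The $D_e$
form a $p$-adic formal scheme $D$ with underlying space $S$, on which
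$\cM = \lim_e \cF_{D_e}$ is a module with integrable connection. Its de Rham
complex is
$$
\cM \otimes^\wedge_{\cO_D} \Omega^\bullet_D := \lim\nolimits_e \cK_{D_e}.
$$

\begin{theorem}
\label{theorem-comparison}
In the setting of Notation \ref{notation-embedding}, there are natural
isomorphisms
$$
Ru_*\cF \simeq \cM \otimes^\wedge_{\cO_D} \Omega^\bullet_D
\qquad \text{and} \qquad
R\Gamma(S/\Sigma,\cF) \simeq
R\Gamma(D,\cM \otimes^\wedge_{\cO_D} \Omega^\bullet_D).
$$
If $X$ is affine, then $R\Gamma(S/\Sigma,\cF)$ is computed by the complex of
global sections $\lim_e \cK(D_e)$.
\end{theorem}

\noindent
The only calculation required is the pd-Poincar\'e lemma (compare
\cite[Lemma V.2.1.2]{Ber}).

\begin{lemma}
\label{lemma-poincare}
The map $\cK \to \cK^X$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Every object is covered by objects $T = \Spec(B)$ as in
Lemma \ref{lemma-product}, so it is enough to show that
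$\cK(T) \to \cK(T^X)$ is a quasi-isomorphism for these. Let $E$ be the exterior
algebra over $\Z\langle \xi_a \rangle$ on the symbols $\dd\xi_a$, with
differential $\dd(\xi_a^{[n]}) = \xi_a^{[n-1]}\dd\xi_a$. By the crystal
property and \eqref{equation-differentials}, multiplication is a bijection
$$
\cK(T) \otimes_\Z E \longrightarrow \cK(T^X),
$$
and it is a map of complexes by the Leibniz rule. Now $E$ is the direct sum,
over finitely supported families $(n_a)$ of nonnegative integers, of the
complexes
$$
\bigotimes\nolimits_{a \,:\, n_a > 0}
\Big(\Z\,\xi_a^{[n_a]} \xrightarrow{\ \sim\ } \Z\,\xi_a^{[n_a-1]}\dd\xi_a\Big).
$$
The zero family contributes $\Z$, and every other summand is contractible.
Thus $\cK(T^X)$ is the direct sum of $\cK(T)$ and a contractible complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-comparison}]
Choose an injective resolution $\cK \to \cI$. By
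Theorem \ref{theorem-vanishing}, $u_*\cI$ represents $Ru_*\cF$, and its global
sections compute $R\Gamma(S/\Sigma,\cF)$. Lemma \ref{lemma-formal} gives maps
$$
u_*\cI \xrightarrow{\ \alpha\ } u_*(\cI^X) = \lim\nolimits_e \cI_{D_e}
\xleftarrow{\ \beta\ } \lim\nolimits_e \cK_{D_e}.
$$
We show that both are quasi-isomorphisms on sections over $V$, whenever $V$ is
the intersection of $S$ with an affine open of $X$. This proves all the
assertions, since these $V$ form a basis, and $V = S$ is allowed when $X$ is
affine.

The maps $\cK \to \cK^X \to \cI^X$ are quasi-isomorphisms by
Lemmas \ref{lemma-poincare} and \ref{lemma-formal}. Hence $\cI \to \cI^X$ is a
quasi-isomorphism between bounded below complexes of injectives. It is
therefore a homotopy equivalence, and so is $\alpha$.

For $\beta$, let $Q_e$ be the cone of $\cK(D_e|_V) \to \cI(D_e|_V)$. An
injective sheaf turns monomorphisms of objects into surjections, so the terms
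of $\cI_{D_e}$ are flasque. The terms of $\cK_{D_e}$ are quasi-coherent, and
$D_e|_V$ is affine. Thus $\cK_{D_e} \to \cI_{D_e}$ is a quasi-isomorphism
between complexes of $\Gamma(V,-)$-acyclic sheaves, and $Q_e$ is acyclic.
Restriction along the closed immersion $D_e|_V \to D_{e+1}|_V$ is surjective
for $\cI$ by injectivity, and for $\cK$ because it is reduction modulo $p^e$.
So the maps $Q_{e+1} \to Q_e$ are surjective, and there is an exact sequence
$$
0 \to \lim\nolimits_e Q_e \to \prod\nolimits_e Q_e
\xrightarrow{\ 1 - \mathrm{shift}\ } \prod\nolimits_e Q_e \to 0.
$$
Hence $\lim_e Q_e$, which is the cone of $\Gamma(V,\beta)$, is acyclic.
\end{proof}

\begin{remark}
To match Theorem \ref{theorem-comparison} with the statements in \cite{BdJ},
recall that $\Omega^i_{D_e}$ is the pullback of $\Omega^i_{X/\Sigma}$
\cite[Tag 07HW]{Stacks}. If $X$ is smooth, this module is finite locally free,
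so the tensor product with $\cM$ needs no completion. We obtain
\cite[Theorem 3.6]{BdJ}, without assuming $X$ quasi-compact. The isomorphism
is the one constructed there, since $\alpha$ evaluates a compatible family on
the objects $D_e$.

If $X = \Spec(P)$ with $P$ polynomial or smooth over $\Z_p$, then the module
with connection attached to $\cF$ is $M = \lim_e \cF(D_e)$. As
$\cF(D_{e+1})/p^e = \cF(D_e)$ for all $e \geq N$, we have $M/p^e = \cF(D_e)$
\cite[Tag 09B8]{Stacks}. So $\lim_e \cK(D_e)$ is the $p$-adically completed
de Rham complex of $M$, and we obtain
\cite[Theorem 2.12 and Remark 2.18]{BdJ}.
\end{remark}

\begin{remark}
Let $e \geq N$ and $\Sigma_e = \Spec(\Z/p^e)$. If $p^e$ vanishes on $T$, then
it vanishes on $T'$ and $T^X$, so the same proofs apply to
$(S/\Sigma_e)_{cris}$. On that site $h = D_e$, and $\beta$ is a
quasi-isomorphism simply because restriction to $D_e$ is exact. The last
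paragraph of the proof above is then unnecessary, and the result reads
$Ru_{S/\Sigma_e,*}\cF \simeq
\cF_{D_e} \otimes_{\cO_{D_e}} \Omega^\bullet_{D_e}$.
\end{remark}

\end{document}
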